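\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\1}[1]{{\mathbf 1}{\{#1\}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ES}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\ex}[1]{T^{\mathrm{ex}}_{#1}}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par\nopagebreak\smallskip}

\title[A short proof of the Fribergh--Kious criterion]{A short proof of the Fribergh--Kious ballisticity criterion for elliptic random walks in random environments in $\Z^d$}
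\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in random environments, Ballisticity, Ellipticity, Polynomial condition}
\subjclass[2020]{primary 60K37; secondary 82D30}

\begin{document}

\begin{abstract}
Fribergh and Kious showed that a random walk in an elliptic i.i.d.~environment on $\Z^d$, $d\geq 2$, is ballistic under the polynomial condition $(P)_M$, $M\geq 15d+5$, and the ellipticity conditions $(E)_0$ and $(K)_1$. We give a short proof whose only outside input is the classical regeneration structure. It uses neither the effective criterion nor a multiscale renormalization: the two theorems of Campos and Ram\'irez behind the original proof are replaced by two applications of one elementary moment bound. The proof works for every $M\geq 7d+3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about directionally transient random walks in i.i.d.~environments on $\Z^d$, $d\geq2$, which are elliptic but not necessarily uniformly elliptic. Such a walk can have zero speed because of traps of bounded size. Fribergh and Kious~\cite{FK} found a condition $(K)_1$, involving only a unit hypercube, which rules out these traps. Their main theorem says that it implies positive speed when it is combined with the polynomial condition $(P)_M$ and a mild integrability assumption $(E)_0$.

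Our purpose is to prove this theorem from scratch in a few pages (see Theorem~\ref{main}). We also recover the tail estimate on regeneration times which comes with it (see Proposition~\ref{tailtau}).

\subsection{Definition of the model}

Let $d\geq 2$, let $U$ be the set of the $2d$ unit vectors of $\Z^d$ and fix $\ell\in S^{d-1}$. We choose a basis $e_1,\ldots,e_d\in U$ with $e_1\cdot\ell\geq 1/\sqrt d$. An environment $\omega$ attaches to each $x\in\Z^d$ a probability vector $(p^\omega(x,e))_{e\in U}$. Under $\bP$ these vectors are i.i.d.~and \emph{elliptic}, meaning that all their entries are a.s.~positive. The \emph{quenched law} $P^\omega_x$ is the law of the Markov chain $(X_n)$ which starts at $x$ and jumps from $y$ to $y+e$ with probability $p^\omega(y,e)$. The \emph{annealed law} is $\PR_x=\int P_x^\omega\, d\bP$, and $\PR=\PR_0$. The walk is \emph{transient in the direction $\ell$} if $X_n\cdot\ell\to\infty$, $\PR$-a.s. We write $\ex{V}=\inf\{n\geq0: X_n\notin V\}$, which is a.s.~finite when $V$ is finite.

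Condition $(E)_0$ asks that for each $e\in U$ we have $\bE[p^\omega(0,e)^{-\eta_e}]<\infty$ for some $\eta_e>0$.

Condition $(P)^\ell_M$, as defined in~\cite{FK}, asks that for every $L\geq\frac23 3^{29d}$ one can find $L'\leq\frac54L$ and $\widetilde L\leq 72L^3$ with
\begin{equation}\label{def_pm}
\PR\bigl[X_{\ex{B}}\cdot\ell<L\bigr]\leq L^{-M},\qquad B=R\bigl((-L',L)\times(-\widetilde L,\widetilde L)^{d-1}\bigr)\cap\Z^d,
\end{equation}
where $R$ is a rotation taking the first coordinate vector to $\ell$.

\subsection{Former results}

For uniformly elliptic environments, Sznitman~\cite{Szn01,Szneff} proved ballisticity under his conditions $(T)$ and $(T')$, which require exponential or almost exponential decay of backtracking probabilities. Berger, Drewitz and Ram\'irez~\cite{BDR} showed that $(P)_M$ implies $(T')$ when $M\geq15d+5$, by a renormalization leading to Sznitman's effective criterion. Further renormalization schemes appear in~\cite{GR}, where $(T')$ is shown to imply $(T)$, and in~\cite{Guerra}, which treats polynomial conditions of lower degree. A recent preprint~\cite{OAI} announces that directional transience alone implies ballisticity, again under uniform ellipticity.

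In the elliptic case, Campos and Ram\'irez~\cite{CR} established two results under $(E)_0$ and $(P)_M$, $M\geq 15d+5$:
\begin{enumerate}
\item condition $(T')$ holds (\cite[Theorem 1.1]{CR}), through two renormalizations and the effective criterion;
\item atypical quenched exit estimates hold for boxes tilted along the asymptotic direction (\cite[Proposition 4.1]{CR}), through another renormalization.
\end{enumerate}
They deduced a ballisticity criterion, which was sharpened in~\cite{BRS} and then extended to $(K)_1$ in~\cite{FK}. The proof in~\cite{FK} takes both (1) and (2) as inputs. Later, Ram\'irez and Ribeiro~\cite{RR} obtained the theorem again by showing that $(K)_1$ implies a more general criterion, stated in terms of exit times from large boxes.

We use none of these results. We do borrow several ideas from their proofs, and we credit them in Section~\ref{sect_discussion}.

\subsection{Plan of the article}

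Section~\ref{sect_not} contains notations, the facts we quote about regeneration times, and the moment bound. The theorem is stated in Section~\ref{sect_results} and the method is discussed in Section~\ref{sect_discussion}. The proof occupies Section~\ref{sect_proof}.

Throughout, $c$ and $C$ are positive finite constants which need not be the same at each occurrence. They may depend on $d$, $\ell$, $\bP$ and on fixed exponents, but never on the scales $L$, $n$, $r$, $b$, $u$.

\section{Basic notations and regeneration times}\label{sect_not}

We write $\abs{x}$ for the Euclidean norm and $\Sigma_r=\{x\in\Z^d:\|x\|_\infty=r\}$. The hitting times of a set or a point are $T_V=\inf\{n\geq0:X_n\in V\}$ and $T^+_V=\inf\{n\geq1:X_n\in V\}$. We call $x\cdot\ell$ the \emph{level} of $x$. Let
\[
B_L=\{x\in\Z^d:\ -2L<x\cdot\ell<L,\ \abs x<L^4\},\qquad \psi(L)=\PR\bigl[X_{\ex{B_L}}\cdot\ell<L\bigr].
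\]
An \emph{$L$-stage} from $x$ is the piece of trajectory from $x$ until the exit from $x+B_L$. It \emph{succeeds} if it raises the level by at least $L$, so that $\psi(L)$ is its annealed probability of failure. An exit from a subset of $B_L$ at level at least $L$ is also an exit from $B_L$, hence
\begin{equation}\label{monot}
\psi(L)\leq\PR\bigl[X_{\ex{V}}\cdot\ell<L\bigr]\qquad\text{for all }V\subset B_L.
\end{equation}
In particular, $(P)_M^\ell$ gives $\psi(L)\leq L^{-M}$ for all large $L$.

\subsection{Regeneration times}

Fix $a\in(2\sqrt d,10\sqrt d)$ and let $D=\inf\{n:X_n\cdot\ell<X_0\cdot\ell\}$. Starting from $M_0=X_0\cdot\ell$, define for $k\geq1$
\begin{gather*}
S_k=\inf\{n:X_n\cdot\ell>M_{k-1}+a\},\qquad R_k=\inf\{n\geq S_k:X_n\cdot\ell<X_{S_k}\cdot\ell\},\\
M_k=\sup_{n\leq R_k}X_n\cdot\ell .
\end{gather*}
The first regeneration time is $\tau_1=S_K$, where $K=\inf\{k:S_k<\infty,\ R_k=\infty\}$. Repeating the construction after time $\tau_k$ gives $\tau_{k+1}$. The following theorem is the only result on random environments that we use without proof. It is due to Sznitman and Zerner~\cite{SznZer} and does not need uniform ellipticity (see~\cite[Section 2.1]{CR}).

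\begin{theorem}\label{regen}
Suppose that the walk is transient in the direction $\ell$. Then $\PR[D=\infty]>0$, we have $\PR[K>k]\leq\PR[D<\infty]^k$, and all $\tau_k$ are a.s.~finite. With $\tau_0=0$, the pieces $(X_{(\tau_k+\cdot)\wedge\tau_{k+1}}-X_{\tau_k})$, $k\geq0$, are independent under $\PR$, and for $k\geq1$ they have the law of $(X_{\cdot\wedge\tau_1})$ under $\PR[\,\cdot\mid D=\infty]$. Consequently, if $\ES[\tau_1]<\infty$, then $\PR$-a.s.
\[
\frac{X_n}{n}\to v=\frac{\ES[X_{\tau_1}\mid D=\infty]}{\ES[\tau_1\mid D=\infty]},\qquad\text{and } v\cdot\ell>0.
\]
\end{theorem}

\subsection{A moment bound}

Set
\[
\zeta(x)=\max_{e\in U}\log\frac1{p^\omega(x,e)},\qquad \zeta^*(r)=\max_{\abs x\leq r}\zeta(x).
\]
Condition $(E)_0$ says that $\bE[e^{\eta\zeta(0)}]<\infty$ for some $\eta>0$, which we fix. The walk follows a given path of $k$ steps in $\{\abs x\leq r\}$ with quenched probability at least $e^{-k\zeta^*(r)}$.

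\begin{lemma}\label{moment}
Assume $(E)_0$ and fix $A\geq1$. For $L$ large, the following holds. If $\xi$ is a function of the environment with $-\infty\leq \xi\leq AL\,\zeta^*(L^A)$, then for all $t\geq-1$ and $0<\lambda\leq L^{-2}$,
\[
\bE[e^{\lambda\xi}]\leq\exp\Bigl(\lambda t+C\lambda\, L\log L\ \bP[\xi>t]^{1/2}\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\zeta^*=\zeta^*(L^A)$ and $Y=1+AL\zeta^*$. A union bound gives $\bE[e^{\eta\zeta^*}]\leq CL^{Ad}$. Hence $\bE[Y^4]\leq C(L\log L)^4$ and, by Jensen's inequality, $\bE[e^{4\lambda Y}]\leq e^4(CL^{Ad})^{4A/(\eta L)}\leq C$. So $Ye^{\lambda Y}$ has $L^2$-norm at most $CL\log L$. Since $\xi-t\leq Y$, we have
\[
e^{\lambda(\xi-t)}\leq1+\1{\xi>t}\,\lambda Ye^{\lambda Y}.
\]
We conclude by the Cauchy--Schwarz inequality and $1+x\leq e^x$.
\end{proof}

\section{Results}\label{sect_results}

\subsection{The criterion $(K)_\alpha$}

We recall the definitions of~\cite{FK}. Let $\HH=\{\sum_{i=1}^d\epsilon_ie_i:\epsilon_i\in\{0,1\}\}$; its translates are the \emph{unit hypercubes}. For $x\in\HH$, let $U_x=\{e\in U:x+e\notin\HH\}$ be the set of the $d$ outward directions at $x$, and let $Q_x^\HH=\max_{e\in U_x}p^\omega(x,e)$. For a unit hypercube $H$ containing $0$ and $y\in H$, let
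\[
\widetilde Q^H_{0,y}=P_0^\omega\bigl[\ex H<T_0^+,\ X_{\ex H}\text{ is a neighbor of }y\bigr].
\]

A \emph{Markovian hypercube} is a random unit hypercube $h(\omega)=x_0(\omega)+\HH$ whose sites are revealed one at a time, starting with $0$. Each new site is adjacent to an earlier one and is chosen as a function of the transition probabilities at the earlier ones. It is \emph{marked} if it comes with nonnegative numbers $(\alpha_x(\omega))_{x\in\HH}$ which are functions of the transition probabilities in $h(\omega)$. If the exploration produces $H$ in some environment, it runs identically in any environment which agrees with that one on $H$. Thus, for each deterministic $H$,
\begin{equation}\label{markov}
\1{h=H}\text{ and }\alpha_x\1{h=H}\text{ depend only on the environment in }H.
\end{equation}

\begin{definition}\label{def_k}
Let $\alpha>0$. Condition $(K)_\alpha$ holds if there are $\epsilon>0$, nonnegative numbers $(\gamma_x)_{x\in\HH}$ and a marked Markovian hypercube such that
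\begin{enumerate}
\item $\bE\bigl[(Q_x^\HH)^{-\gamma_x}\bigr]<\infty$ for every $x\in\HH$,
\item $\bE\Bigl[\prod_{x\in\HH}\bigl(\widetilde Q^{h(\omega)}_{0,x_0(\omega)+x}\bigr)^{-\alpha_x(\omega)}\Bigr]<\infty$,
\item $\sum_{x\in\HH}(\gamma_x\wedge\alpha_x(\omega))\geq\alpha+\epsilon$, $\bP$-a.s.
\end{enumerate}
\end{definition}

\subsection{Positive speed}

For $M\geq15d+5$, the next statement is the main theorem of~\cite{FK}.

\begin{theorem}\label{main}
Take an elliptic i.i.d.~environment on $\Z^d$, $d\geq2$, satisfying $(E)_0$, $(K)_1$ and $(P)_M^\ell$ for some $\ell\in S^{d-1}$ and $M\geq7d+3$. Then there is a deterministic $v$ with $v\cdot\ell>0$ such that $X_n/n\to v$, $\PR$-a.s.
\end{theorem}

\section{Discussion on the proof}\label{sect_discussion}

\subsection{Why is no multiscale renormalization needed?}

Call \emph{cost} of a move minus the logarithm of its quenched probability. At scale $L$, even a very bad environment costs little more than $L$. Lemma~\ref{moment} says that, at the tiny exponent $\lambda=L^{-2}$, polynomially rare bad environments then have little effect. We compensate for the size of $\lambda$ by using many more than $L^2$ nearly independent regions.

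This is done twice. In Section~\ref{sect_poly} the regions are nested layers, and the result replaces~\cite[Theorem 1.1]{CR}. The layers are conical, so lateral exits need no separate estimate. In Section~\ref{sect_escape} the regions are parallel rows of blocks, and the result replaces~\cite[Proposition 4.1]{CR}. Finally, the maximum principle on concentric spheres takes the place of the case analysis on tilted boxes in~\cite{FK}.

\subsection{Which ideas are borrowed?}

Lemma~\ref{attain} is a moment version of the attainability estimate of~\cite{FK}, and its proof follows their idea of leaving the hypercube through $2^d$ disjoint orthants. The comparison with a birth and death chain in Proposition~\ref{onestep}, with fractional moments and the Cauchy--Schwarz inequality, comes from~\cite[Proposition 2.1]{Szneff}. Exponents which decrease with the scale are also used in~\cite{Szneff,BDR} to check the effective criterion. The passage from exit estimates to the regeneration radius is a variant of an argument of~\cite{Szn01,Szneff}. Rows of blocks along the asymptotic direction, and the reduction of the tail of $\tau_1$ to return probabilities at a logarithmic scale, go back to~\cite{Szn00,Szn01} and are used in~\cite{CR}.

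\section{Proof of Theorem~\ref{main}}\label{sect_proof}

In this whole section we assume $(E)_0$ and $(P)_M^\ell$ with $M\geq7d+3$. We will prove the following estimate.

\begin{proposition}\label{tailtau}
Assume $(K)_\alpha$ and let $\epsilon$ be as in Definition~\ref{def_k}. For every $\beta<\alpha+\epsilon$ there is $C$ such that $\PR[\tau_1>u]\leq Cu^{-\beta}$ for all $u\geq1$.
\end{proposition}

For $\alpha=1$ this gives $\ES[\tau_1]<\infty$. The walk is transient in the direction $\ell$ by Corollary~\ref{backtrack} below, so Theorem~\ref{main} follows from Theorem~\ref{regen}. For $\alpha=2$ it is the moment bound from which the central limit theorems of~\cite{FK} are derived.

\subsection{An attainability estimate}

This is the only place where $(K)_\alpha$ is used. Let $\pi_r=P_0^\omega[T_{\Sigma_r}<T_0^+]$, which is nonincreasing in $r$.

\begin{lemma}\label{attain}
Under $(K)_\alpha$, we have $\bE[\pi_r^{-(\alpha+\epsilon)}]\leq e^{Cr}$ for all integers $r\geq1$.
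\end{lemma}

\begin{proof}
Fix one of the $2^d$ unit hypercubes $H=x_0+\HH$ containing $0$. For $x\in\HH$, let
\[
g_x=\min\ \prod_{i=1}^{dr}\ \max_{e\in U_x}p^\omega(y_i,e),
\]
where the minimum is over the $d^{dr}$ paths $(x_0+x,y_1,\ldots,y_{dr})$ with steps in $U_x$. The sites $y_i$ of such a path are distinct and lie outside $H$, and paths attached to different corners lie in disjoint orthants. So the $g_x$ are independent of each other and of the environment in $H$. Summing over paths,
\[
\bE[g_x^{-\gamma_x}]\leq\bigl(d\,\bE[(Q_x^\HH)^{-\gamma_x}]\bigr)^{dr}\leq e^{Cr}.
\]

One way to reach $\Sigma_r$ before returning to $0$ is to leave $H$ from the corner $x_0+x$ before time $T_0^+$, and then take the likeliest step of $U_x$, $dr$ times in a row. Indeed, each of these steps increases the $\ell^1$-norm by one. Hence $\pi_r\geq\widetilde Q^H_{0,x_0+x}\,g_x$ for every $x\in\HH$. All these numbers are at most $1$, so on $\{h=H\}$ part (3) of $(K)_\alpha$ gives
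\[
\pi_r^{-(\alpha+\epsilon)}\leq\prod_{x\in\HH}\pi_r^{-(\gamma_x\wedge\alpha_x)}\leq\prod_{x\in\HH}\bigl(\widetilde Q^H_{0,x_0+x}\bigr)^{-\alpha_x}\prod_{x\in\HH}g_x^{-\gamma_x}.
\]
The first product on the right, multiplied by $\1{h=H}$, is integrable by part (2) and independent of the $g_x$ by~\eqref{markov}. It remains to take expectations and sum over $H$.
\end{proof}

\subsection{Polynomial condition and backtracking estimates}\label{sect_poly}

We go from polynomial to stretched exponential decay in a single step.

\begin{proposition}\label{onestep}
Fix $A\geq4$. If $L$ is large enough and $\psi(L)\leq L^{-(A+3)d-3}$, then $n=L^A$ satisfies
\[
\psi(n)\leq n\exp\bigl(-n^{1-3/A}/16\bigr).
\]
\end{proposition}

\begin{proof}
Define
\[
f(x)=x\cdot\ell-\frac{\abs x}{4L^3},\qquad \Lambda=\{x\in\Z^d:\ f(x)>-n,\ x\cdot\ell<n\}.
\]
We have $f(x+z)\geq f(x)+f(z)$, and one step of the walk changes $f$ by at most $2$. Points of $\Lambda$ satisfy $x\cdot\ell>-n$ and $\abs x<8nL^3$, so $\Lambda\subset B_n$. By~\eqref{monot}, $\psi(n)\leq\bE[\chi(0)]$, where
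\[
\chi(x)=P_x^\omega\bigl[X_{\ex\Lambda}\cdot\ell<n\bigr],\qquad x\in\Z^d.
\]

\step{Comparison with a birth and death chain}

Let $N=\lfloor n/(3L)\rfloor$ and $w=n/N\in[3L,4L]$. For $-N<i<N$, define
\begin{align*}
F_i&=\{x\in\Z^d:\ f(x)\geq(i+1)w\text{ or }x\cdot\ell\geq n\},\\
\Lambda_i&=\{x\in\Z^d\setminus F_i:\ f(x)>(i-1)w+2\}\subset\Lambda,\\
p_i&=\min\bigl\{P_x^\omega[X_{\ex{\Lambda_i}}\in F_i]:\ x\in\Lambda_i,\ f(x)\geq iw\bigr\},
\end{align*}
with $p_i=1$ if there is no such $x$. Since $f(e_1)\geq1/(2\sqrt d)$, the walk can go from such an $x$ to $F_i$ by at most $CL$ steps in the direction $e_1$. Hence $p_i>0$, and $\rho_i=(1-p_i)/p_i$ satisfies
\begin{equation}\label{worst}
\log\rho_i\leq CL\,\zeta^*(L^{A+4}).
\end{equation}

Let $m_i=\sup\{\chi(x):f(x)\geq iw\}$. This sequence is nonincreasing, and $m_N=0$ because $f(x)\leq x\cdot\ell$. We have $\chi\leq m_{i+1}$ on $F_i$, and $\chi\leq m_{i-1}$ at every neighbor of $\Lambda_i$. A point with $f(x)\geq iw$ lies in $F_i$ or in $\Lambda_i$, so the strong Markov property at $\ex{\Lambda_i}$ gives $m_i\leq p_im_{i+1}+(1-p_i)m_{i-1}$. In other words, $m_i-m_{i+1}\leq\rho_i(m_{i-1}-m_i)$. Since $m_{-N}-m_{-N+1}\leq1$, we get
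\begin{equation}\label{birthdeath}
\chi(0)\leq m_0=\sum_{j=0}^{N-1}(m_j-m_{j+1})\leq\sum_{j=0}^{N-1}\ \prod_{i=-N+1}^{j}\rho_i.
\end{equation}

\step{Estimate for one layer}

Call $x$ good if an $L$-stage from $x$ fails with quenched probability at most $1/32$. By Markov's inequality, all sites of $\Lambda$ are good outside an event of $\bP$-probability at most $32\abs\Lambda\psi(L)\leq CL^{-3}$.

Suppose that they are all good. Start from $x\in\Lambda_i$ with $f(x)\geq iw$ and run eight consecutive $L$-stages. With probability at least $3/4$, all those which begin before time $\ex{\Lambda_i}$ succeed. During a successful stage $f$ never falls more than $2L+L/4$ below its initial value, and at the end it has gained at least $L-(L^4+1)/(4L^3)\geq L/2$. As $3L\leq w\leq4L$, the walk then leaves $\Lambda_i$ by the end of the eighth stage, while $f$ stays above $(i-1)w+2$. So it leaves through $F_i$. This shows that $p_i\geq3/4$ and $\log\rho_i\leq-1$.

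Therefore $\bP[\log\rho_i>-1]\leq CL^{-3}$. By~\eqref{worst}, we can apply Lemma~\ref{moment} (with a larger value of $A$) to $\xi=\log\rho_i$, $t=-1$ and $\lambda=L^{-2}$. For $L$ large,
\[
\bE[\rho_i^\lambda]\leq\exp\bigl(-\lambda+C\lambda L^{-1/2}\log L\bigr)\leq e^{-\lambda/2}.
\]

\step{Conclusion}

The variable $\rho_i$ depends only on the environment in $\Lambda_i$, and layers whose indices have the same parity are disjoint. We use $\chi(0)\leq\chi(0)^{\lambda/2}$, the subadditivity of $t\mapsto t^{\lambda/2}$ in~\eqref{birthdeath}, and the Cauchy--Schwarz inequality between even and odd indices:
\[
\psi(n)\leq\sum_{j=0}^{N-1}\ \prod_{i=-N+1}^{j}\bE[\rho_i^\lambda]^{1/2}\leq Ne^{-\lambda N/4}\leq n\exp\Bigl(-\frac n{16L^3}\Bigr).\qedhere
\]
\end{proof}

Let $\Delta=\sup_{n}(X_0-X_n)\cdot\ell$ be the total backtracking and $X^*=\max_{n\leq\tau_1}\abs{X_n}$ the regeneration radius.

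\begin{corollary}\label{backtrack}
The walk is transient in the direction $\ell$. For every $\gamma\in(0,1)$ and all large $u$,
\[
\PR[\Delta\geq u]\leq e^{-u^\gamma}\qquad\text{and}\qquad\PR[X^*\geq u]\leq e^{-u^{1/12}}.
\]
\end{corollary}

\begin{proof}
As $M\geq7d+3$, Proposition~\ref{onestep} applies with $A=4$ and shows that $\psi$ decays faster than any power. It therefore applies with every $A$. Hence, for every $\gamma<1$, we have $\psi(L)\leq e^{-L^\gamma}$ for $L$ large.

\step{Backtracking}

Cut the trajectory into an $L$-stage, an $(L+1)$-stage, and so on. The $(L+k)$-stage starts within distance $(L+k)^5$ of $0$. Summing over its starting point, the probability that some stage fails is at most $C\sum_{k\geq0}(L+k)^{5d}\psi(L+k)$. If none fails, the level during the $(L+k)$-stage exceeds $kL-2(L+k)$, so $X_n\cdot\ell\to\infty$ and $\Delta<2L$. Since $\gamma<1$ is arbitrary, this gives the bound on $\Delta$. Letting $L\to\infty$ gives transience.

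\step{Regeneration radius}

Consider the event that
\begin{enumerate}
\item the $L$-stage from $0$ succeeds,
\item after a visit to any $x$ with $\abs x\leq L^4+1$, the level stays above $x\cdot\ell-\sqrt L$ forever,
\item $K\leq\sqrt L/4$.
\end{enumerate}
By Theorem~\ref{regen}, its complement has probability at most
\[
\psi(L)+CL^{4d}\,\PR[\Delta\geq\sqrt L]+Ce^{-c\sqrt L}\leq e^{-L^{1/3}}.
\]

On this event, we claim that $X_{S_k}\cdot\ell\leq2k\sqrt L$ for all $k\leq K$. This is clear for $k=1$. Suppose that it holds for some $k<K$, so that $X_{S_k}\cdot\ell\leq L/2$. By (1), the walk first exceeds level $X_{S_k}\cdot\ell+\sqrt L$ at a point of norm at most $L^4+1$. By (2), the finite time $R_k$ must come before this. Hence $M_k\leq X_{S_k}\cdot\ell+\sqrt L$ and $X_{S_{k+1}}\cdot\ell\leq M_k+a+1\leq2(k+1)\sqrt L$, which proves the claim.

In particular $X_{\tau_1}\cdot\ell\leq L/2$. As the level is at a record at time $\tau_1$, (1) gives $\tau_1<\ex{B_L}$, and so $X^*<L^4$.
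\end{proof}

\subsection{Quenched escape estimates}\label{sect_escape}

Let $\varphi(x)=P_x^\omega[T_0=\infty]$. We show that, up to a superexponentially small probability, a large box contains a point from which escaping is not too costly.

\begin{proposition}\label{escape}
For every $s>0$ and all large integers $r$,
\[
\bP\Bigl[\max_{\|x\|_\infty\leq r}\varphi(x)<e^{-r}\Bigr]\leq e^{-sr}.
\]
\end{proposition}

\begin{proof}
Let $\mu=\ES[X_{\tau_1}\mid D=\infty]$, which is finite by Corollary~\ref{backtrack} and satisfies $\mu\cdot\ell>0$. Let $b=\lfloor r^{1/5}\rfloor$ and let $y$ be a lattice point nearest to $b\mu$.

\step{The cost of one block}

Let $V=\{x\in\Z^d:\|x\|_\infty\leq C_0b\}$, where $C_0$ is a large constant, and set
\[
\xi=-\log P_0^\omega[T_y<\ex V].
\]
Following a shortest path from $0$ to $y$ shows that $\xi\leq Cb\,\zeta^*(b^2)$.

The regeneration pieces are independent, and their radii have bounded second moments by Corollary~\ref{backtrack}. We apply Chebyshev's inequality to $X_{\tau_b}$ and to the sum of the first $b$ radii. It shows that, with $\PR$-probability at least $1-Cb^{-1/3}$, the walk comes within distance $b^{2/3}$ of $y$ before leaving $V$. By Markov's inequality, outside an event of $\bP$-probability $Cb^{-1/3}$, it does so with quenched probability at least $1/2$. Finishing along a shortest path to $y$, we then have $\xi\leq\log2+Cb^{2/3}\zeta^*(b^2)$. Since $\bP[\zeta^*(b^2)>\log^2b]\leq Cb^{2d}e^{-\eta\log^2b}$, we obtain $\bP[\xi>b^{3/4}]\leq Cb^{-1/3}$. By Lemma~\ref{moment}, for $0<\lambda\leq b^{-2}$,
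\begin{equation}\label{block}
\bE[e^{\lambda\xi}]\leq\exp\bigl(\lambda b^{3/4}+C\lambda b^{5/6}\log b\bigr)\leq\exp\bigl(\lambda b^{6/7}\bigr).
\end{equation}

\step{Rows of blocks}

Since $d\geq2$, some $e\in U$ is not parallel to $\mu$. For $i,j\in\Z$, let
\[
z_{i,j}=iy+jbe,\qquad V_{i,j}=z_{i,j}+V,\qquad \xi_{i,j}=-\log P^\omega_{z_{i,j}}\bigl[T_{z_{i+1,j}}<\ex{V_{i,j}}\bigr].
\]
Each $\xi_{i,j}$ has the law of $\xi$ and depends only on the environment in $V_{i,j}$. We have $\abs{z_{i,j}}\geq cb\max(\abs i,\abs j)$ for $b$ large. So there is an integer $q$, not depending on $r$, such that $V_{i,j}$ and $V_{i',j'}$ are disjoint whenever $\max(\abs{i-i'},\abs{j-j'})\geq q$.

Let $I=\lceil rb^{-7/8}\rceil$ and $J=b^3$. From now on, $0\leq i<I$ and $J\leq j<2J$. The corresponding blocks are disjoint from $V_{0,0}$ and so avoid $0$. Hence
\begin{equation}\label{row}
\varphi(z_{0,j})\geq\exp\Bigl(-\sum_{i}\xi_{i,j}\Bigr)\varphi(z_{I,j}).
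\end{equation}
Split the pairs $(i,j)$ into $q^2$ classes according to their residues modulo $q$. Within a class the $\xi_{i,j}$ are independent. H\"older's inequality between the classes and~\eqref{block}, with $\lambda=2sq^2/J\leq b^{-2}$, give
\begin{equation}\label{average}
\bE\Bigl[\exp\Bigl(\frac{2s}J\sum_{i,j}\xi_{i,j}\Bigr)\Bigr]\leq\bE[e^{\lambda\xi}]^{IJ/q^2}\leq\exp\bigl(2sIb^{6/7}\bigr)=e^{o(r)}.
\end{equation}

\step{Conclusion}

The rows start in the box, since $\|z_{0,j}\|_\infty\leq2b^4\leq r$. They end far ahead, since $z_{I,j}\cdot\ell\geq cIb-r\geq cr^{41/40}$. By Markov's inequality and Corollary~\ref{backtrack} with $\gamma=0.99$,
\[
\bP\bigl[\varphi(z_{I,j})<1/2\text{ for some }j\bigr]\leq2J\,\PR[\Delta\geq cr^{41/40}]\leq e^{-r^{1.01}}.
\]
Outside this event, if $\varphi<e^{-r}$ on the whole box, then~\eqref{row} forces $\sum_i\xi_{i,j}\geq r-\log2$ for every $j$. By~\eqref{average}, this has probability at most $e^{-2sr+o(r)}$.
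\end{proof}

\subsection{The tail of $\tau_1$: proof of Proposition~\ref{tailtau}}

\begin{proof}[Proof of Proposition~\ref{tailtau}]
We first bound from below the escape probability $\pi_\infty=P_0^\omega[T_0^+=\infty]$.

\step{Moving along a sphere}

Let $r$ be a large integer. For $r<k\leq2r$, set
\[
W_k=\max_{x,x'\in\Sigma_k}\bigl(-\log P_x^\omega[T_{x'}<\ex{\Sigma_k}]\bigr).
\]
Since $d\geq2$, any two points of $\Sigma_k$ are joined within $\Sigma_k$ by a self-avoiding path of at most $6dk$ steps, which crosses at most three faces. Thus
\[
\bE[e^{\eta W_k}]\leq\abs{\Sigma_k}^2\,\bE[e^{\eta\zeta(0)}]^{6dk}\leq e^{Cr},
\]
and $\bP[W_k>C_1r]\leq e^{-r}$ for a suitable constant $C_1$. The $r$ spheres are disjoint, so the $W_k$ are independent. Hence, outside an event of probability $e^{-r^2}$, some $k$ satisfies $W_k\leq C_1r$.

A walk started inside $\Sigma_k$ a.s.~hits $\Sigma_k$, so $\max_{\Sigma_k}\varphi\geq\max_{\|x\|_\infty\leq r}\varphi(x)$. The walk can escape from $0$ by reaching $\Sigma_k$, moving along $\Sigma_k$ to a point where $\varphi$ is largest, and avoiding $0$ from there. This gives
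\[
\pi_\infty\geq\pi_{2r}\,e^{-W_k}\max_{\|x\|_\infty\leq r}\varphi(x).
\]
By Proposition~\ref{escape} and Lemma~\ref{attain}, for any $s>0$ and $r$ large,
\begin{align*}
\bP[\pi_\infty<1/u]&\leq e^{-r^2}+e^{-sr}+\bP\bigl[\pi_{2r}<e^{(C_1+1)r}/u\bigr]\\
&\leq2e^{-sr}+e^{C_2r}u^{-(\alpha+\epsilon)},
\end{align*}
where $C_2$ does not depend on $s$. Given $\beta'\in(0,\alpha+\epsilon)$, take $\delta=(\alpha+\epsilon-\beta')/C_2$, $s=\beta'/\delta$ and $r=\lceil\delta\log u\rceil$. We obtain
\begin{equation}\label{tailpi}
\bP[\pi_\infty<1/u]\leq Cu^{-\beta'},
\end{equation}
first for large $u$, and then for all $u>0$ after increasing $C$.

\step{Conclusion}

Let $\mathcal N_x$ be the total number of visits to $x$. By the strong Markov property, translation invariance and~\eqref{tailpi}, for every integer $k\geq1$,
\[
\PR[\mathcal N_x>k]\leq\bE[(1-\pi_\infty)^k]\leq\bE[e^{-k\pi_\infty}]=\int_0^\infty e^{-t}\,\bP[\pi_\infty<t/k]\,dt\leq Ck^{-\beta'}.
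\]
Let $\theta\in(0,1/d)$. If $\tau_1>u$ and $X^*<u^\theta$, then one of the at most $Cu^{\theta d}$ sites with $\abs x<u^\theta$ is visited more than $cu^{1-\theta d}$ times. By Corollary~\ref{backtrack}, for $u$ large,
\[
\PR[\tau_1>u]\leq e^{-u^{\theta/12}}+Cu^{\theta d-\beta'(1-\theta d)}.
\]
Choosing $\beta'>\beta$ and then $\theta$ small completes the proof.
\end{proof}

\end{document}
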